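\documentclass[reqno,a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[enumerate,1]{label=(\roman*)}
\usepackage{geometry}
\usepackage{tikz}
\usepackage[T1]{fontenc}
\usepackage{titlesec}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\titleformat{\section}{\centering\bfseries\scshape\Large}{\thesection}{1em}{}
\titleformat{\subsection}{\bfseries\scshape\large}{\thesubsection}{1em}{}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title{\textsc{\bfseries The threshold for approximate strong maximality in infinite hypergraphs}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
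Hollom and Randall Shaw showed that a $3$-uniform hypergraph need not have a strongly maximal matching. We determine how badly strong maximality can fail. For each $k\ge 3$ we construct a countable $k$-uniform hypergraph in which, for every $r\geq 1$, every maximal matching has $r$ edges that can be replaced by $(k-1)r-1$ others. Conversely, for every $\varepsilon>0$, every $k$-uniform hypergraph has a matching in which no $r$ edges can be replaced by more than $(k-1+\varepsilon)r$ others.

The case $k=4$, $r=1$ answers Tardos's question for edges of bounded size, as asked by Hollom and Randall Shaw. We also show that strong minimality of edge-covers and of colourings can fail because of changes of bounded size.
\end{abstract}


\section{Introduction}

A maximum matching of a finite hypergraph cannot be improved by exchanging some of its edges for a larger number of others. In an infinite hypergraph cardinality does not detect such improvements, and it is natural to ask directly for a matching that has none. A matching $M$ is \emph{strongly maximal} if $|M'\setminus M|\le |M\setminus M'|$ for every matching $M'$. An \emph{edge-cover} is a set of edges whose union is the vertex set, and an edge-cover $C$ is \emph{strongly minimal} if $|C\setminus C'|\le|C'\setminus C|$ for every edge-cover $C'$. Throughout, edges are finite non-empty sets.

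It follows from work of Aharoni \cite{Aha88} that every graph has a strongly maximal matching (see \cite[Theorem 1.3]{ABGS08}). It was conjectured in \cite{AB09,ABGS08} that strongly maximal matchings, and in the absence of isolated vertices also strongly minimal edge-covers, exist whenever the edges have bounded size. Hollom and Randall Shaw \cite{HRS26} disproved both statements with $3$-uniform examples. They also found a graph with no strongly minimal colouring.

These examples leave open whether some weaker form of the conjecture survives. One might forbid only improvements that involve few edges, or only those that gain a large factor. To discuss both possibilities, call a matching $M'$ an \emph{$(r,s)$-swap} of a matching $M$ if
\[
|M\setminus M'|=r \quad\text{and}\quad |M'\setminus M|=s.
\]
For real $c\ge1$, say that $M$ is \emph{$c$-maximal} if it has no $(r,s)$-swap with $r$ finite and $s>cr$. A $c$-maximal matching is maximal, as we see by taking $r=0$. It follows easily that the $1$-maximal matchings are precisely the strongly maximal ones. At the other extreme, if all edges have size at most $k$, then every maximal matching is $k$-maximal.

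Tardos asked whether one can always avoid the smallest non-trivial improvement, a $(1,2)$-swap (see \cite[Problem 10.4]{AB09}). Hollom and Randall Shaw showed that one cannot, using edges of unbounded size, and posed the following question \cite[Section 4]{HRS26}. We exclude the empty matching, which has no edge to remove.

\begin{question}\label{q:bounded}
If the edges of a hypergraph have bounded size, must it have a non-empty matching with no $(1,2)$-swap?
\end{question}

Our main result produces unavoidable swaps of every size, in a single hypergraph.

\begin{theorem}\label{thm:lower}
For every $k\ge3$ there is a countable $k$-uniform hypergraph $H_k$, with no finite maximal matching, such that for every $r\ge1$, every matching of $H_k$ with at least $r$ edges has an $\big(r,(k-1)r-1\big)$-swap.
\end{theorem}

Thus every non-empty matching of the $4$-uniform hypergraph $H_4$ has a $(1,2)$-swap, and the answer to Question~\ref{q:bounded} is no. In the $3$-uniform hypergraph $H_3$, every maximal matching has two edges that can be replaced by three.

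Our second result shows that the number $(k-1)r-1$ in Theorem~\ref{thm:lower} cannot be raised to $(k-1)r+1$ for any value of $r$. It holds for hypergraphs of any cardinality.

\begin{theorem}\label{thm:upper}
Let $k\ge2$ and $n\ge1$ be integers. Every hypergraph with edges of size at most $k$ has a matching $M$ such that every $(r,s)$-swap of $M$ with $r$ finite satisfies
\[
s\le (k-1)r+\lfloor r/n\rfloor .
\]
\end{theorem}

Together, the two theorems locate the point at which the approximate form of the conjecture becomes true.

\begin{corollary}\label{cor:threshold}
Let $k\ge3$. If $c>k-1$, then every $k$-uniform hypergraph has a $c$-maximal matching. If $1\le c<k-1$, then $H_k$ has no $c$-maximal matching.
\end{corollary}

We do not settle the case $c=k-1$, nor the $3$-uniform case of Question~\ref{q:bounded}. These are discussed in Section~\ref{sec:remarks}.

Finally, we use $H_3$ to strengthen the results of \cite{HRS26} on colourings and edge-covers. In both cases it is already impossible to avoid improvements of bounded size. We have not tried to optimise the constant.

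\begin{theorem}\label{thm:covers}
The following objects exist.
\begin{enumerate}
\item A countable graph with independence number $3$, in which every proper colouring has at most $42$ colour classes whose union can be partitioned into fewer independent sets.
\item A countable $3$-uniform hypergraph without isolated vertices, in which for every edge-cover $C$ there is an edge-cover $C'$ with $|C'\setminus C|<|C\setminus C'|\le42$.
\end{enumerate}
\end{theorem}

The hypergraph $H_k$ is assembled from two gadgets, which are described in Section~\ref{sec:gadgets}. The three theorems are proved in Section~\ref{sec:proofs}.


\subsection{Known counterexamples and related ideas}

The first hypergraph with finite edges and no strongly maximal matching was found by Ahlswede and Khachatrian \cite{AK96}. Its edges are the finite sets of positive integers whose size equals their least element, and each of its maximal matchings has a $(2,3)$-swap. Van der Zypen \cite{vdZ22} gave a corresponding example for edge-covers. Hollom and Randall Shaw \cite{HRS26} obtained their $3$-uniform hypergraphs from these by replacing each large edge with a chain of small ones. An improvement is then carried out along entire chains, so their argument gives no bound on its size. In all of these examples, and in the answer to Tardos's question in \cite{HRS26}, either the edges or the improvements exhibited are of unbounded size.

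Our construction does not start from an example with large edges. Instead, we show that a matching without the relevant swaps would give a solution to an infinite system of logical constraints, and we choose a system with no solution. The constraints are modelled on the three-valued gates of the \textsc{Pure-Circuit} problem of Deligkas, Fearnley, Hollender, and Melissourgos \cite{DFHM22}. In particular, our `switch' plays the role of their \textsf{PURIFY} gate. Finite systems of such gates always have solutions, by Brouwer's theorem. Our infinite system was suggested by the Lipschitz maps without approximate fixed points that exist in infinite dimensions (see Lin and Sternfeld \cite{LS85}). As in Yablo's paradox \cite{Yab93}, it avoids cycles by letting each constraint refer only to later ones.

The proof of Theorem~\ref{thm:upper} adapts the phases of the matching algorithm of Hopcroft and Karp \cite{HK73}. For swaps of bounded size in finite hypergraphs, see Hurkens and Schrijver \cite{HS89}. None of the results cited in this subsection is needed in our proofs.


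\section{The gadgets}
\label{sec:gadgets}

Throughout this section we fix $k\ge3$ and $r\ge1$, and put $q=rk^2$.

A \emph{network} is a $k$-uniform hypergraph of the following form. Its vertex set is partitioned into a sequence of finite \emph{blocks} $Z_0,Z_1,Z_2,\dotsc$, each of which is a \emph{gate} or a \emph{switch}. Certain subsets of the blocks are called \emph{pools}. Each block has a non-empty set of \emph{inputs}, which are pools contained in later blocks. The sizes of the blocks are defined recursively in terms of
\[
s_i=|Z_0|+\dots+|Z_{i-1}| \quad\text{and}\quad m_i=ks_i+2q .
\]

If $Z_i$ is a \emph{gate}, then it has $m_i$ vertices, and it is itself a pool. It may have infinitely many inputs. For every $g\in Z_i$, every input $X$ of $Z_i$, and every set $Y$ of $k-1$ vertices of $X$, there is an edge $\{g\}\cup Y$.

If $Z_i$ is a \emph{switch}, then it has two inputs, called its first input $A$ and its second input $B$. Both are gates, and the only input of $A$ is $B$. The switch consists of $m_i$ disjoint \emph{strips}. Each strip has $2r$ \emph{ports} $p_1,\dots,p_{2r}$ and $2r-1$ \emph{links} $c_1,\dots,c_{2r-1}$. For each strip and each $1\le j\le 2r-1$, there are
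\begin{itemize}
\item \emph{$A$-edges} $\{p_j,c_j\}\cup Y$, one for every set $Y$ of $k-2$ vertices of $A$, and
\item \emph{$B$-edges} $\{c_j,p_{j+1}\}\cup Y$, one for every set $Y$ of $k-2$ vertices of $B$.
\end{itemize}
A switch contains two pools. Its \emph{left pool} $L$ consists of the ports $p_1,\dots,p_r$ of all its strips, and its \emph{right pool} $R$ consists of the remaining ports. See Figure~\ref{fig:strip}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.4]
  \foreach \j in {1,2,3}{
    \draw[red,very thick] (2*\j-2,0) -- (2*\j-1,0) node[midway,above]{$A$};
    \draw[blue,very thick,dashed] (2*\j-1,0) -- (2*\j,0) node[midway,above]{$B$};
  }
  \foreach \j in {1,2,3}
    \draw[fill=white] (2*\j-1,0) circle (2pt) node[below=3pt]{$c_{\j}$};
  \foreach \j in {1,2,3,4}
    \filldraw (2*\j-2,0) circle (2pt) node[below=3pt]{$p_{\j}$};
\end{tikzpicture}
\caption{One strip of a switch when $r=2$. A pair marked $A$ or $B$ forms an edge with any $k-2$ vertices of that gate. Here $p_1,p_2\in L$ and $p_3,p_4\in R$.\label{fig:strip}}
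\end{figure}

There are no other edges. We say that an edge \emph{belongs} to the block for which it was defined, which is the earliest block that it meets. Since links lie in no pool, every edge through a link belongs to the switch containing that link.

Call a matching of a network \emph{stable} if it is maximal and has neither a $(1,k-1)$-swap nor an $\big(r,(k-1)r-1\big)$-swap. For the rest of this section, let $M$ be a stable matching.

A vertex is \emph{free} if it lies in no edge of $M$. A vertex of $Z_i$ is \emph{borrowed} if it lies in an edge of $M$ that belongs to an earlier block. Every other vertex of $Z_i$ lies in an edge of $M$ that belongs to $Z_i$. At most $s_i$ edges of $M$ belong to blocks earlier than $Z_i$, so
\begin{equation}\label{eq:borrowed}
\text{at most $ks_i$ vertices of $Z_i$ are borrowed.}
\end{equation}

The two `truth values' of a pool $X$ are as follows.
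\begin{itemize}
\item $X$ is \emph{rich} if it has at least $q$ free vertices.
\item $X$ is \emph{tight} if it has no free vertex and, for any $k-1$ distinct borrowed vertices $y_1,\dots,y_{k-1}$ of $X$, there are pairwise disjoint edges $f_1,\dots,f_{k-1}$ such that each $f_j$ consists of $y_j$ and $k-1$ free vertices.
\end{itemize}
No pool is both rich and tight, but a pool may be neither. If we read rich as false and tight as true, then a gate computes the negation of the conjunction of its inputs.

\begin{lemma}\label{lem:gate}
Let $G$ be a gate.
\begin{enumerate}
\item If some input of $G$ is rich, then $G$ is tight.
\item If every input of $G$ is tight, then $G$ is rich.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), let $W$ be a rich input. Any vertex of $G$ forms an edge with any $k-1$ free vertices of $W$. As $M$ is maximal, $G$ has no free vertex. As $(k-1)^2\le q$, any $k-1$ vertices of $G$ can be extended in this way to pairwise disjoint edges.

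For (ii), suppose that some $e\in M$ belongs to $G$. Then $e$ has $k-1$ vertices in an input of $G$, and these vertices are borrowed. That input is tight, and replacing $e$ by the resulting edges $f_1,\dots,f_{k-1}$ gives a $(1,k-1)$-swap, a contradiction. So every vertex of $G$ is free or borrowed, and by \eqref{eq:borrowed} at least $2q$ of them are free.
\end{proof}

Lemma~\ref{lem:gate} says nothing if no pool is rich or tight. The purpose of a switch is to supply a rich pool unconditionally, while still responding to its inputs.

\begin{lemma}\label{lem:switch}
Consider a switch with first input $A$, second input $B$, left pool $L$, and right pool $R$.
\begin{enumerate}
\item At least one of $L$ and $R$ is rich.
\item If some input of $B$ is rich, then $L$ is tight.
\item If $B$ is rich, then $R$ is tight.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:borrowed}, at least $2q$ strips contain no borrowed vertex. Each edge of $M$ that meets such a strip contains exactly one of its ports and one of its links. There are more ports than links, so each such strip has a free port. This proves (i).

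For the other two parts we prove the following statement, using only the fact that $A$ and $B$ are gates.
\begin{equation}\label{eq:star}
\text{If $A$ is rich and $B$ has a rich input $W$, then $L$ is tight.}
\end{equation}
Each time we choose free vertices from $A$ and $W$ below, we need at most $rk(k-2)<q$ of them in total. We can therefore take them to be distinct, even if $W=A$.

Fix a strip and an index $j\le r$ such that $p_j$ is free or borrowed. We claim that $c_j$ is free. Suppose not. All the $A$-edges through $c_j$ contain $p_j$, so $c_j$ is covered by a $B$-edge of $M$. There are two cases.

Suppose first that each of the $r$ links $c_j,\dots,c_{j+r-1}$ is covered by a $B$-edge of $M$. These links exist because $j+r-1\le 2r-1$. Remove the $r$ edges covering them. This releases $r(k-2)$ vertices of $B$, and we extend each of these to an edge using $k-1$ free vertices of $W$. It also releases the $r-1$ pairs $\{p_l,c_l\}$ with $j+1\le l\le j+r-1$, and we extend each of these to an $A$-edge using $k-2$ free vertices of $A$. We have added
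\[
r(k-2)+(r-1)=(k-1)r-1
\]
new edges, contradicting stability.

Otherwise, there is an index $l$ with $j\le l\le j+r-2$ such that $c_l$ is covered by a $B$-edge $e\in M$, but $c_{l+1}$ is not covered by a $B$-edge of $M$. Every $A$-edge through $c_{l+1}$ contains the vertex $p_{l+1}$ of $e$, so $c_{l+1}$ is free. Remove $e$, extend each of its $k-2$ vertices in $B$ to an edge using free vertices of $W$, and extend $\{p_{l+1},c_{l+1}\}$ to an $A$-edge using free vertices of $A$. This is a $(1,k-1)$-swap, again a contradiction. The claim follows.

Now if some port $p_j\in L$ were free, then $p_j$, $c_j$, and $k-2$ free vertices of $A$ would form an edge that could be added to $M$. So $L$ has no free vertex. Given $k-1$ borrowed ports in $L$, the corresponding links are distinct and free, and we extend the $k-1$ pairs to disjoint $A$-edges using free vertices of $A$. Thus $L$ is tight, which proves \eqref{eq:star}.

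If some input of $B$ is rich, then $B$ is tight by Lemma~\ref{lem:gate}(i), and so $A$ is rich by Lemma~\ref{lem:gate}(ii). Hence (ii) follows from \eqref{eq:star}. Reversing every strip exchanges the roles of $A$ and $B$, and those of $L$ and $R$. So the same argument shows that $R$ is tight whenever $B$ is rich and $A$ has a rich input. Since $B$ is an input of $A$, this gives (iii).
\end{proof}


\section{Proofs}
\label{sec:proofs}

We prove Theorem~\ref{thm:lower} in Section~\ref{subsec:lower} by building a network with no stable matching. Section~\ref{subsec:upper}, which is independent of the construction, contains the proof of Theorem~\ref{thm:upper}. In Section~\ref{subsec:covers} we deduce Theorem~\ref{thm:covers} from the case $k=3$ of Theorem~\ref{thm:lower}.


\subsection{Unavoidable swaps}
\label{subsec:lower}

Fix $k\ge3$ and $r\ge1$. We define a network $H_{k,r}$. For every pair of integers $0\le n\le z$, it has gates $A_{n,z}$, $B_{n,z}$, and $U_{n,z}$, and a switch $S_{n,z}$ with left pool $L_{n,z}$ and right pool $R_{n,z}$. For every $z\ge0$ it has one further gate $T_z$. The inputs are as follows.
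\begin{center}
\begin{tabular}{c|l}
Block & Inputs\\ \hline
$S_{n,z}$ & $A_{n,z}$ (first) and $B_{n,z}$ (second)\\
$A_{n,z}$ & $B_{n,z}$\\
$B_{n,z}$ & $T_z$ and, if $n\ge1$, all $R_{n-1,w}$ with $w>z$\\
$U_{n,z}$ & all $L_{n,w}$ with $w>z$\\
$T_z$ & all $U_{n,w}$ with $w>z$ and $0\le n\le w$
\end{tabular}
\end{center}
There are finitely many blocks for each $z$. List the blocks in increasing order of $z$, and list those with the same $z$ in the order of the rows of the table. Then all inputs of a block lie in later blocks, so this defines a network.

\begin{lemma}\label{lem:paradox}
The network $H_{k,r}$ has no stable matching.
\end{lemma}

\begin{proof}
Suppose that $M$ is stable. We distinguish two cases.

\medskip\noindent
\emph{Case 1: for some $m$, the pool $R_{m,w}$ is rich for infinitely many $w$.}
Then $B_{m+1,z}$ has a rich input for every $z\ge m+1$, and so all the pools $L_{m+1,z}$ are tight by Lemma~\ref{lem:switch}(ii). By Lemma~\ref{lem:gate}(ii), all the gates $U_{m+1,z}$ are rich. Hence every $T_z$ has a rich input, and is tight by Lemma~\ref{lem:gate}(i).

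We now show by induction on $n$ that $R_{n,z}$ is tight for all $z\ge n$. The inputs of $B_{n,z}$ are $T_z$ and, if $n\ge1$, pools of the form $R_{n-1,w}$. All of these are tight, so $B_{n,z}$ is rich by Lemma~\ref{lem:gate}(ii), and $R_{n,z}$ is tight by Lemma~\ref{lem:switch}(iii). Taking $n=m$ contradicts the assumption of this case.

\medskip\noindent
\emph{Case 2: for every $n$, the pool $R_{n,w}$ is rich for only finitely many $w$.}
By Lemma~\ref{lem:switch}(i), for every $n$ the pool $L_{n,w}$ is rich for all sufficiently large $w$. So every $U_{n,z}$ has a rich input, and is tight by Lemma~\ref{lem:gate}(i). By Lemma~\ref{lem:gate}(ii), every $T_z$ is rich. But then every $B_{n,z}$ has a rich input, and Lemma~\ref{lem:switch}(ii) shows that every $L_{n,z}$ is tight, a contradiction.
\end{proof}

It remains to obtain swaps of exactly the stated size, for all $r$ at once.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
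Let $H_k$ be the disjoint union of countably infinitely many copies of $H_{k,r}$ for each $r\ge1$. This hypergraph is countable and $k$-uniform, and it has no finite maximal matching. Let $M$ be a matching with at least $r$ edges, and consider its restrictions to the copies of $H_{k,r}$.

If infinitely many of these restrictions are not maximal, then infinitely many pairwise disjoint edges can be added to $M$. We add $(k-1)r-1$ of them and delete any $r$ edges of $M$.

Otherwise, infinitely many of the restrictions are maximal. If one of these has an $\big(r,(k-1)r-1\big)$-swap, we are done. If not, then each of them has a $(1,k-1)$-swap, by Lemma~\ref{lem:paradox}. We perform such a swap in $r$ different copies, and discard one of the $(k-1)r$ new edges.
\end{proof}


\subsection{Approximately maximal matchings}
\label{subsec:upper}

Let $k\ge2$, and let $H$ be a hypergraph with edges of size at most $k$. An \emph{exchange} for a matching $M$ is a pair $(D,N)$ of finite sets of edges such that $D\subseteq M$, $N\cap M=\varnothing$, and $(M\setminus D)\cup N$ is a matching. To \emph{apply} the exchange is to pass to this matching. The \emph{gain} of the exchange is
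\[
|N|-(k-1)|D|.
\]
Its \emph{intersection graph} is the bipartite graph with parts $D$ and $N$ in which two edges of $H$ are adjacent if they intersect.

An \emph{augmentation} is an exchange of gain $1$ whose intersection graph is connected. Its \emph{order} is $|D|$, and its \emph{support} is the vertex set $\bigcup N$. For example, an augmentation of order $0$ adds a single edge to $M$. When $H$ is a graph and $k=2$, augmentations are just augmenting paths.

\begin{lemma}\label{lem:components}
Let $(D,N)$ be an exchange for $M$.
\begin{enumerate}
\item If $(D,N)$ is an augmentation, then every edge of $D$ is contained in its support.
\item If $(D,N)$ has gain $\gamma>0$, and $M$ has no augmentation of order less than $n$, then $|D|\ge\gamma n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each component $(D_0,N_0)$ of the intersection graph is itself an exchange for $M$. As the edges of $N_0$ are disjoint, each member of $D_0$ has degree at most $k$ in this graph. Connectedness therefore gives
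\[
|D_0|+|N_0|-1\le k|D_0|,
\]
which says that the component has gain at most $1$. If equality holds, then every edge of $D_0$ meets $k$ different edges of $N_0$, and so is contained in $\bigcup N_0$. This proves (i). The gain of $(D,N)$ is the sum of the gains of its components, so at least $\gamma$ components are augmentations. Each has order at least $n$, which proves (ii).
\end{proof}

We now remove augmentations in increasing order. For each order we apply a whole family at once, so that no limiting argument is needed.

\begin{lemma}\label{lem:phases}
For every $n\ge0$, there is a matching of $H$ with no augmentation of order less than $n$.
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Let $M$ have no augmentation of order less than $n$. By Zorn's lemma, there is a maximal family $\cT$ of augmentations of $M$ of order $n$ with pairwise disjoint supports. By Lemma~\ref{lem:components}(i), each member of $\cT$ changes $M$ only inside its own support. Applying all of them gives a matching $M'$.

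Suppose for a contradiction that $M'$ has an augmentation $(D',N')$ of order $n'\le n$, with support $S$. Let $\cT_0$ consist of the members of $\cT$ whose supports meet $S$, and let $t=|\cT_0|$, which is finite. Let $M_1$ be obtained from $M$ by applying only the members of $\cT_0$. The matchings $M_1$ and $M'$ have the same edges meeting $S$, so $(D',N')$ is also an augmentation of $M_1$.

If $t=0$, then $(D',N')$ is an augmentation of $M$ whose support is disjoint from all the supports in $\cT$. This contradicts the choice of $M$ if $n'<n$, and the maximality of $\cT$ if $n'=n$.

So $t\ge1$. Apply $(D',N')$ to $M_1$ to obtain $M_2$, and put $D=M\setminus M_2$ and $N=M_2\setminus M$. Then $(D,N)$ is an exchange for $M$. Some edge added by a member of $\cT_0$ meets $S$, and this edge lies in $D'$ but not in $M$. Therefore
\begin{equation}\label{eq:D}
|D|\le tn+n'-1<(t+1)n .
\end{equation}
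An augmentation of order $d$ adds $(k-2)d+1$ more edges than it removes. Hence
\[
|N|-|D|=(k-2)(tn+n')+t+1,
\]
and so the gain of $(D,N)$ is
\[
|N|-|D|-(k-2)|D|=(k-2)\big(tn+n'-|D|\big)+t+1\ge t+1 .
\]
Lemma~\ref{lem:components}(ii) now gives $|D|\ge(t+1)n$, contradicting \eqref{eq:D}. Thus $M'$ has no augmentation of order less than $n+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $M$ be a matching with no augmentation of order less than $n$, and let $M'$ be an $(r,s)$-swap of $M$ with $r$ finite. As $n\ge1$, the matching $M$ is maximal. So every edge of $M'\setminus M$ meets an edge of $M\setminus M'$, and $s\le kr$ is finite. By Lemma~\ref{lem:components}(ii), the exchange $(M\setminus M',M'\setminus M)$ has gain at most $r/n$. This gain is the integer $s-(k-1)r$, as required.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:threshold}]
If $c>k-1$, apply Theorem~\ref{thm:upper} with $n$ so large that $k-1+1/n\le c$. If $c<k-1$, choose $r$ with $(k-1)r-1>cr$. By Theorem~\ref{thm:lower}, every maximal matching of $H_k$ is infinite and has an $\big(r,(k-1)r-1\big)$-swap, so it is not $c$-maximal.
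\end{proof}


\subsection{Colourings and edge-covers}
\label{subsec:covers}

Let $H=H_3$. Every vertex of $H$ lies in an edge. By Theorem~\ref{thm:lower}, every matching of $H$ has an exchange $(D,N)$ with
\begin{equation}\label{eq:small}
|D|\le2 \quad\text{and}\quad |N|=|D|+1 .
\end{equation}
Indeed, we add a single edge if the matching is finite, and use a $(2,3)$-swap otherwise.

Define a countable graph $\Gamma$ as follows. Start with the vertices of $H$, with no edges between them. For each edge $e$ of $H$, add a triangle $\Delta_e=\{v_e: v\in e\}$ on three new vertices, and join $v_e$ to $v$ for each $v\in e$. We call the pairs $\{v,v_e\}$ \emph{stalks}. The maximal cliques of $\Gamma$ are exactly the triangles $\Delta_e$ and the stalks.

\begin{lemma}\label{lem:cliques}
Every partition $\cP$ of $V(\Gamma)$ into cliques has a subfamily $\cQ$ of at most $42$ parts whose union can be partitioned into fewer than $|\cQ|$ cliques.
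\end{lemma}

\begin{proof}
For each edge $e$ of $H$, let $\cP_e$ be the set of parts that meet $\Delta_e$, so that $|\cP_e|\le3$. The sets $\cP_e$ are pairwise disjoint, and every other part is a singleton $\{v\}$ with $v\in V(H)$. Let $M$ be the set of edges $e$ for which $\cP_e$ consists of three stalks. Then $M$ is a matching of $H$, and for $e\notin M$ some part of $\cP_e$ is contained in $\Delta_e$.

Take an exchange $(D,N)$ for $M$ satisfying \eqref{eq:small}, and let $X=\bigcup N$, so that $|X|\le9$. Let $F$ consist of the edges of $N$ together with all edges $e\notin M$ such that some part of $\cP_e$ meets $X$. Note that $F$ is disjoint from $M$, and so from $D$. Let $\cQ$ consist of the parts in $\cP_e$ for $e\in D\cup F$, together with all parts of the form $\{v\}$ with $v\in X$. Each vertex of $X$ is responsible for at most one singleton or one edge of $F\setminus N$, and so
\[
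|\cQ|\le3|D|+3|N|+3|X|\le42 .
\]

Let $Y$ be the set of vertices of $H$ covered by $\cQ$. Every edge of $M$ that meets $X$ lies in $D$, so $X\subseteq Y$. The vertices of $Y$ lie in different parts, and each $e\in F$ contributes a further part contained in $\Delta_e$. Hence $|\cQ|\ge|Y|+|F|$.

The union of $\cQ$ consists of $Y$ and the triangles $\Delta_e$ for $e\in D\cup F$. We partition it into the stalks $\{v,v_e\}$ with $v\in e\in N$, the singletons in $Y\setminus X$, and the triangles $\Delta_e$ with $e\in(D\cup F)\setminus N$. The number of cliques used is
\[
|X|+\big(|Y|-|X|\big)+\big(|D|+|F|-|N|\big)=|Y|+|F|-1<|\cQ|. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:covers}]
For (i), take the complement of $\Gamma$. Its independent sets are the cliques of $\Gamma$, so Lemma~\ref{lem:cliques} is the required statement.

For (ii), we obtain a uniform hypergraph by adding one common vertex to all the small edges, as in \cite{HRS26}. Let $H^*$ have vertex set $V(\Gamma)\cup\{\infty\}$, and let its edges be the triangles $\Delta_e$ and the sets $\{v,v_e,\infty\}$ for $v\in e\in E(H)$. Each edge of $H^*$ meets $V(\Gamma)$ in a clique, and each clique of $\Gamma$ lies in an edge of $H^*$.

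Let $C$ be an edge-cover of $H^*$, and assign each vertex of $\Gamma$ to an edge of $C$ that contains it. This partitions $V(\Gamma)$ into cliques, with different parts corresponding to different edges of $C$. Let $\cQ$ be given by Lemma~\ref{lem:cliques}, and let $D^*\subseteq C$ be the set of edges corresponding to its parts. For each clique in the smaller partition of $\bigcup\cQ$, choose an edge of $H^*$ containing it, and let $N^*$ be the set of chosen edges. Then $|N^*|<|D^*|\le42$.

The set $C'=(C\setminus D^*)\cup N^*$ covers $V(\Gamma)$. It also covers $\infty$, because the edges of $C$ that cover the infinite set $V(H)$ all contain $\infty$, and only finitely many of them have been removed. Finally,
\[
|C'\setminus C|\le|N^*\setminus D^*|<|D^*\setminus N^*|=|C\setminus C'|\le42 . \qedhere
\]
\end{proof}


\section{Concluding remarks}
\label{sec:remarks}

For $k\ge3$ and $r\ge1$, there is a $k$-uniform hypergraph in which every maximal matching has an $(r,s)$-swap if $s\le(k-1)r-1$, and there is none if $s\ge(k-1)r+1$. Only $s=(k-1)r$ is left undecided. Similarly, Corollary~\ref{cor:threshold} leaves a single value of $c$.

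\begin{question}\label{q:endpoint}
For $k\ge3$, does every $k$-uniform hypergraph have a $(k-1)$-maximal matching?
\end{question}

For $k=2$ the answer is yes, by Aharoni's theorem. Our proof of Theorem~\ref{thm:upper} does not extend directly, since the edge covering a given vertex may change in infinitely many of the phases.

The case $k=3$ is closely related to the one uniformity for which Question~\ref{q:bounded} remains open.

\begin{question}\label{q:three}
Does every $3$-uniform hypergraph have a maximal matching with no $(1,2)$-swap?
\end{question}

Such a matching would be $2$-maximal. Indeed, in any $(r,s)$-swap of it, each new edge meets a removed edge, and at most $r$ of the new edges meet only one. Counting intersections gives $2s-r\le3r$, that is, $s\le2r$.

Finally, Theorem~\ref{thm:covers} shows that one cannot always find an edge-cover that is optimal under changes of bounded size, but it does not identify the smallest unavoidable change. In particular, the following question from \cite{HRS26}, which we state for inclusion-minimal covers, is still open.

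\begin{question}
If a hypergraph has edges of bounded size and no isolated vertices, must it have a minimal edge-cover in which no two edges can be replaced by one?
\end{question}

It would also be interesting to find the analogue of Corollary~\ref{cor:threshold} for edge-covers.


\end{document}
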